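\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
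\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\err}{err}

\title{Forecasting on Approximate Best-Response Regions:\\ The Optimal Exponent for Multiclass Swap-Agnostic Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online forecasting of $K$ outcomes for downstream agents with unknown utilities and arbitrarily many actions. Each agent best responds to the forecasts and is compared with a benchmark that may use a different hypothesis for each forecast value. For two outcomes, the optimal regret in this \emph{swap-agnostic} problem is $\widetilde\Theta(\sqrt T)$. We show that for every fixed $K$ it is $T^{K/(K+2)\pm o(1)}$. The upper bound holds for all bounded utilities at once, and the lower bound needs only one known agent. The same exponent is optimal without contexts when the benchmark may deviate on time intervals. The upper bound also improves the calibration-based rate $T^{K/(K+1)}$ for multiclass calibration decision loss and for online omniprediction against finite classes.

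Our forecaster groups rounds by the approximate best-response regions of a fictitious agent. That agent changes over time, so its regions move. Our main tool, a maximal inequality for martingales of convex functions in any dimension, shows that the movement increases the number of regions by at most a subpolynomial factor.
\end{abstract}

\section{Introduction}

A public forecast is typically used by many decision makers whose objectives the forecaster does not know. Calibration serves all of them, since an agent who best responds to calibrated forecasts has no swap regret \citep{FV97}. It is expensive, however. With $K$ outcomes, the classical algorithms have error of order $T^{K/(K+1)}$ after $T$ rounds \citep{FV98}.

\citet{HPY23} observed that a \emph{known} agent needs much less. The forecasts only have to be unbiased on each of that agent's best-response regions, and this can be arranged on every time interval simultaneously. For \emph{unknown} agents with $k$ actions, this idea leads to regret $\widetilde O(\sqrt{kT})$ for fixed $K$ \citep{RS24,Riv26}. That bound is vacuous for agents with very many actions, such as those defined by strictly proper losses.

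With two outcomes, the number of actions does not matter. \citet{HW24} obtain $\widetilde O(\sqrt T)$ swap regret for all agents. \citet{Oko26} obtains the same optimal rate for \emph{swap-agnostic learning} of all bounded proper losses, where the benchmark picks a hypothesis for each forecast value. Both proofs write a convex function of one variable as a mixture of V-shaped functions, and no comparable decomposition is available for $K\ge3$. To our knowledge, no earlier guarantee for all agents beats the exponent $K/(K+1)$ in that case, and the optimal swap-agnostic exponent was unknown.

\subsection{Our Results}

\textbf{Q1. \emph{What is the optimal swap-agnostic regret with $K$ outcomes?}}

\begin{theorem}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Fix $K\ge2$. For finite hypothesis classes $\cH$ that take at most $T^{(K-2)/(K+2)}$ values, the minimax swap-agnostic regret, simultaneously over all bounded utilities, is
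\[
T^{\frac{K}{K+2}\pm o(1)}\,(\log|\cH|)^{\frac{2}{K+2}}
\]
in the range $\log T\lesssim\log|\cH|\lesssim T$. The lower bound holds for a single agent known to the forecaster.
\end{theorem}

Thus serving all agents costs only a factor $T^{o(1)}$ more than serving the hardest one. Average regret $\alpha$ is reached after $\alpha^{-(K+2)/2-o(1)}$ rounds, compared with $\alpha^{-(K+1)}$ through calibration. The exponent $K/(K+2)$ is also optimal for a context-free problem, in which the benchmark may replace the agent's action on one time interval per forecast value.

To prove the upper bound, we condition on regions in which a single action is \emph{approximately} optimal. A minimax argument replaces the unknown agent by a posterior mean, whose value function is a martingale of convex functions. Every distinct forecast accumulates its own sampling noise, so we need to use few regions in total. This leads to a geometric question.

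\textbf{Q2. \emph{Can a martingale of convex functions pass through many more approximate best-response regions than a single convex function has?}}

\begin{theorem}[Informal version of Theorem~\ref{thm:max} and Corollary~\ref{cor:pack}]
A martingale of $1$-Lipschitz convex functions on $\R^d$ has, over its whole lifetime, at most $V\lambda^{-d-o(1)}$ essentially distinct $\lambda$-approximate best-response regions of volume at most $V$ in the unit ball, in expectation.
\end{theorem}

Up to the $o(1)$, this is the bound for a single function. For $d=1$ it is close to Doob's inequality. In higher dimensions the quantity being counted behaves like the determinant of the Hessian, which is neither convex nor concave, so Doob's inequality does not apply directly.

\subsection{Related work}

\paragraph{Forecasting for downstream agents.}
We take from \citet{HPY23} the goal of guarantees on all intervals, and our regions resemble the best-response regions on which they condition. \citet{NRRX23} handle general conditioning events, and \citet{BLR25} give interval guarantees under long-term constraints. \citet{RS24} introduce swap regret for all downstream agents. \citet{Riv26} prove the bound $\widetilde O(d\sqrt{kT})$ in dimension $d$ and ask whether the dependence on $k$ can be avoided. Our bound is independent of $k$. For a \emph{single} agent with arbitrarily many actions and $K$ outcomes, \citet{Fis25} obtain swap regret $\widetilde O(T^{(K+1)/(K+3)})$, and our exponent improves on this as well. The high-dimensional calibration algorithm of \citet{Peng25} is aimed at large $K$ and gives no polynomial rate in $T$.

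\paragraph{Omniprediction and swap-agnostic learning.}
These notions are due to \citet{GKRSW22} and \citet{GKR23}. As in \citet{Oko26}, the loss is fixed throughout a run and only the hypothesis is swapped. For $K=2$ and proper losses, that work is sharper than ours: it loses only logarithms and gives an explicit algorithm. For multiclass outcomes, \citet{LRS25} study decision swap regret, and \citet{HTY26} obtain omniprediction with horizon about $\alpha^{-(K+1)}$. The latter algorithm is explicit and allows infinite classes. Ours is obtained from the minimax theorem and treats finite classes.

\paragraph{Techniques.}
We use the minimax approach to calibration of \citet{Hart22}, and we open new forecast values by random sampling, as in online facility location \citep{Mey01}. Charging sampling noise to nearby curvature follows \citet{HW24}, and offsetting it by the benchmark's suboptimality follows \citet{Oko26}. Our regions are symmetric versions of the sections in Monge--Amp\`ere theory \citep{Gut01} and are close to Macbeath regions \citep{BL88}. The induction on scales is inspired by \citet{Guth15}. The lower bound combines a grid of means with noise, as do the multicalibration lower bounds of \citet{CLNR26}.

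\section{Model \& Preliminaries}

Let $d=K-1$, and let $\B$ be the closed Euclidean unit ball. The symbols $\lesssim$, $\approx$, $c$ and $C$ refer to positive constants that depend only on $d$ and, where it appears, on $\eta>0$.

\subsection{Forecasts, Agents, and Regret}

We identify the outcomes with $0,e_1,\dots,e_d\in\R^d$ and write $\Delta$ for their convex hull. In round $t\in[T]$, the adversary reveals a context $x_t$, the forecaster announces $p_t\in\Delta$, and the adversary reveals an outcome $y_t$. The adversary may adapt to earlier rounds but chooses $y_t$ without seeing $p_t$.

A \emph{benchmark class} is a finite set $\cH$ of maps from contexts to $\Gamma\cup\{\ast,\circ\}$, where $\Gamma$ is a finite set of labels. An \emph{agent} has an action set $\cA\supseteq\Gamma$ and a utility $u(a,y)\in[0,1]$, which we extend affinely to all $y\in\R^d$. It responds to a forecast $p$ with an action $\BR(p)\in\arg\max_a u(a,p)$, under any fixed tie-breaking rule.

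\begin{definition}[Swap-agnostic regret]
At forecast value $p$, the comparator $(h,a)\in\cH\times\cA$ plays $a_t=h(x_t)$ if $h(x_t)\in\Gamma$, plays $a_t=a$ if $h(x_t)=\ast$, and plays $a_t=\BR(p)$ if $h(x_t)=\circ$. The agent's regret is
\[
\Reg(u,\cH)=\sum_{p\in\{p_1,\dots,p_T\}}\ \sup_{(h,a)}\ \sum_{t:\,p_t=p}\big(u(a_t,y_t)-u(\BR(p),y_t)\big).
\]
\end{definition}

The symbols $\ast$ and $\circ$ let one definition cover three problems.
\begin{itemize}
\item \emph{Swap-agnostic learning.} Every $h$ takes values in $\Gamma$. Proper losses correspond to $\cA=\Delta$ and $\BR(p)=p$. This regret dominates omniprediction regret and decision swap regret.
\item \emph{Calibration decision loss} \citep{HW24}. Here $\Gamma=\emptyset$ and $\cH$ contains only the constant map $\ast$. This regret dominates the agent's swap regret.
\item \emph{The interval class.} Here $\Gamma=\emptyset$ and $x_t=t$. For each time interval, $\cH$ contains the map equal to $\ast$ on the interval and to $\circ$ elsewhere.
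\end{itemize}
Some dependence on $|\Gamma|$ is unavoidable. If every round has its own label, an agent whose label utilities match the realized outcomes has linear regret against uniformly random outcomes.

\subsection{Approximate Best-Response Regions}

For convex $G:\R^d\to\R$, write $D_vG(x)=G(x+v)+G(x-v)-2G(x)$. This is linear in $G$, and it is nonnegative, even and convex in $v$. For every subgradient $g\in\partial G(x)$,
\begin{equation}\label{eq:tangent}
0\le G(x+v)-G(x)-\ip{g}{v}\le D_vG(x).
\end{equation}

\begin{definition}[Regions and density]
For $\lambda>0$, let
\[
S(G,x,\lambda)=\{v\in\B:\ D_vG(x)\le\lambda\},\qquad
\rho_\lambda(G,x)=\frac{\lambda^d}{(\vol S(G,x,\lambda))^2}.
\]
\end{definition}

The set $S(G,x,\lambda)$ is a symmetric convex body. If $G=\sup_a u(a,\cdot)$, then by \eqref{eq:tangent} an action that is optimal at $x$ is $\lambda$-optimal on $x+S(G,x,\lambda)$. For a strictly convex quadratic and small $\lambda$, the density $\rho_\lambda$ is proportional to $\det\nabla^2G$.

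\begin{lemma}\label{lem:basic}
Let $S=S(G,x,\lambda)$.
\begin{enumerate}
\item[(a)] For $0<\theta\le1$ we have $S\subseteq S(G,x,\lambda/\theta)\subseteq S/\theta$. If $G$ is $\ell$-Lipschitz on $x+\B$, then $S\supseteq\min\{1,\lambda/(2\ell)\}\B$.
\item[(b)] If $z\in x+S/16$, then $S/4\subseteq S(G,z,\lambda)\subseteq4S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $D_{\theta v}G\le\theta D_vG$ and $D_vG\le2\ell|v|$. For (b), subtract a tangent so that $G\ge0=G(x)$. Then $G\le\lambda/2$ on $x+S/2$. If $z\in x+S/4$ and $v\in S/4$, this gives $D_vG(z)\le\lambda$, which is the first inclusion. If $z\in x+S/16$, then $x\in z+S(G,z,\lambda)/4$, and we repeat the argument with $x$ and $z$ exchanged.
\end{proof}

In particular, changing $\lambda$ by a constant factor changes $\rho_\lambda$ by at most a constant factor.

\section{A Maximal Inequality for Martingales of Convex Functions}\label{sec:max}

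The proof is an induction on the rank of the functions, so we build the rank into the definition.

\begin{definition}[Belief process]
A \emph{belief process of rank $r$ in $\R^d$} consists of a finite probability space, a finite filtration $(\cG_t)$, and a random triple $(F,w,U)$. Here $w\ge0$, $U$ is an $r$-dimensional subspace, and $F:\R^d\to\R$ is convex with all its subgradients in $U\cap w\B$. Write $\E_t=\E[\,\cdot\mid\cG_t]$ and $F_t=\E_tF$. A time $t$ is \emph{active} if $\E_tw\le1$. Define
\[
M_{d,r}(\lambda)=\sup\ \E\int_{\B}\ \max_{t\text{ active}}\rho_\lambda(F_t,x)\,dx,
\]
where the supremum is over all such processes and an empty maximum is $0$. Set $M_{0,0}=1$.
\end{definition}

By translation, the same bound holds on $2\B$ up to a constant factor. It also holds conditionally from any stopping time onward, because conditioning on an atom gives another belief process.

\begin{theorem}\label{thm:max}
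For all $0\le r\le d$, $\eta>0$ and $0<\lambda\le1$, we have $M_{d,r}(\lambda)\lesssim\lambda^{-\eta}$.
\end{theorem}

\paragraph{Proof Overview.}
We compare the regions at height $\lambda$ with those at height $b\lambda$, and rescale each larger region to a ball. There are two cases. If the posterior is essentially supported on functions that are nearly constant in some direction of their own subspace $U$, the local problem has rank $r-1$ and costs $b^{o(1)}$ by induction. Otherwise, a noticeable part of the posterior is curved in all $r$ of its directions. We then charge those directions to the individual function $F$, for which Doob's inequality applies, and treat the other $d-r$ directions by induction on slices. This case costs a power of $b$. It ends the recursion, so that cost is paid only once.

\subsection{Phases}

Fix a belief process, a point $z$ and a height $\Lambda\le1$, and write $S_t(z)=S(F_t,z,\Lambda)$. An active time $t$ has \emph{class} $k$ at $z$ if $2^{-k-1}<\vol S_t(z)\le2^{-k}$. We divide the times of each class into \emph{phases}.

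Let $\tau$ be the first time of class $k$ that has not been assigned to a phase. Choose $v_1,\dots,v_d\in S_\tau(z)$ maximizing $|\det(v_1,\dots,v_d)|$, measurably in $z$, and put
\[
A=\frac{(v_1,\dots,v_d)}{4\sqrt d},\qquad \sigma=\frac1\Lambda\sum_{i=1}^dD_{v_i}F(z).
\]
Then $\E_\tau\sigma\le d$. The phase consists of the times of class $k$ from $\tau$ up to, but not including, the first time at which $\E_t\sigma>2d$.

\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item[(a)] We have $\|A\|\le1$, $|\det A|\approx2^{-k}$, and $cS_t(z)\subseteq A\B\subseteq CS_t(z)$ for all $t$ in the phase.
\item[(b)] Suppose some active times are \emph{marked}, and whether $t$ is marked is determined by $\cG_t$. Then
\[
\E\sum_{\text{phases with a marked time}}\Lambda^d4^k\ \lesssim\ \E\max_{t\text{ marked}}\rho_\Lambda(F_t,z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The norm bound holds because $|v_i|\le1$. By maximality, $\conv(\pm v_i)\subseteq S_\tau(z)\subseteq\sum_i[-1,1]v_i$, so $|\det A|\approx2^{-k}$. During the phase $D_{v_i}F_t(z)\le2d\Lambda$, and hence $A\B\subseteq\conv(\pm v_i)\subseteq2dS_t(z)$. A convex set containing $A\B/(2d)$ and a point $Au$ has volume $\gtrsim|u||\det A|$. Since $\vol S_t(z)\lesssim|\det A|$, it follows that $S_t(z)\subseteq CA\B$.

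(b) By Doob's inequality, each phase is the last of its class with conditional probability at least $1/2$. Given the history up to the first marked time of class $k$, the expected number of class-$k$ phases with a marked time is therefore at most $3$. So the left side is at most $3\,\E\sum_k\Lambda^d4^k\ind{\text{some marked time has class }k}$. This geometric sum is dominated by its largest term.
\end{proof}

The next statement is the form of Theorem~\ref{thm:max} that the forecaster will use.

\begin{corollary}[Packing]\label{cor:pack}
Let $m_t\in\B$ be random points, let $\lambda\le1$, and put $S_t=S(F_t,m_t,\lambda)$. Let $\cT$ be a random set of active times such that $m_s\notin m_t+S_t/3$ whenever $s<t$ both lie in $\cT$. Then $\E\sum_{t\in\cT}\lambda^d/\vol S_t\lesssim\lambda^{-\eta}$.
\end{corollary}
\begin{proof}
Use the phases at height $\lambda$, and let $c_1$ be a small constant. By Lemma~\ref{lem:basic}(b),
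\[
\frac{\lambda^d}{\vol S_t}\lesssim\int_{2\B}\ind{z\in m_t+c_1S_t}\,\rho_\lambda(F_t,z)\,dz.
\]
Suppose two times $s<t$ of $\cT$ lie in the same phase at $z$ and both satisfy the indicator. Lemmas~\ref{lem:basic}(b) and~\ref{lem:phase}(a) give $S_s\subseteq CS_t$, so $m_s-m_t\in c_1(1+C)S_t\subseteq S_t/3$. This is a contradiction. Each phase thus contributes at most one term. Now apply Lemma~\ref{lem:phase}(b) with all active times marked, and then Theorem~\ref{thm:max}.
\end{proof}

\subsection{The Recursion}

We need one fact about a single function, proved in Appendix~\ref{app:max}. For convex $f$ on an $r$-dimensional space $U$, let
\[
\partial_\kappa f(y)=\{q\in U:\ f(y')\ge f(y)+\ip{q}{y'-y}-\kappa\ \text{ for all }y'\},
\]
and let $\nu_\kappa(f,y)$ be the $r$-dimensional volume of this convex set.

\begin{lemma}\label{lem:static}
If $f$ is convex and $1$-Lipschitz, then $\int_U\nu_\kappa(f,y)^2\,dy\lesssim\kappa^r$ for all $\kappa>0$.
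\end{lemma}

\begin{proposition}\label{prop:rec}
Let $1\le r\le d$, $1\le b\le1/\lambda$ and $\Lambda=b\lambda$. Then
\[
M_{d,r}(\lambda)\lesssim M_{d,r-1}(1/b)\,M_{d,r}(\Lambda)+b^{4d}\log^2(2/\lambda)\,M_{d-r,d-r}(\Lambda).
\]
\end{proposition}
\begin{proof}
Conditioning on the history up to the first active time, we may assume $\E w\le1$. We may also assume that $U$ lies in a fixed finite set $\cU$ with $\log|\cU|\lesssim\log(2/\lambda)$. To arrange this, take a net of the Grassmannian and replace $F$ by $F\circ O$, where $O$ is orthogonal, satisfies $\|O-I\|\le\lambda/16$, and maps a net element onto $U$. At active times this changes $D_vF_t(x)$ by at most $\lambda/2$ for $x,v\in\B$. By Lemma~\ref{lem:basic}(a), it changes $\rho_\lambda$ by at most a constant factor.

\emph{Step 1: Localization.}
Use the phases at height $\Lambda$. For a phase at $z$, choose $g_0\in\partial F(z)$ and define
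\[
\tF(u)=\Lambda^{-1}\big(F(z+Au)-F(z)-\ip{g_0}{Au}\big),\qquad \tF_t=\E_t\tF.
\]
Since $A(4\B)\subseteq\conv(\pm v_i)$, inequality \eqref{eq:tangent} gives $0\le\tF\le\sigma$ on $4\B$. The subgradients of $\tF$ at points of $2\B$ therefore have norm at most $\sigma/2$. All subgradients of $\tF$ lie in $\widetilde U=A^{\top}U$.

Fix $x\in\B$ and an active time $t$, and let $S=S_t(x)$. Take $z\in x+c_1S$ for a small constant $c_1$, and consider the phase at $z$ that contains $t$. Lemmas~\ref{lem:basic}(b) and~\ref{lem:phase}(a) show that $|\det A|\approx\vol S$ and that $u=A^{-1}(x-z)\in\B$. Moreover $A\,S(\tF_t,u,1/b)\subseteq S(F_t,x,\lambda)$. Hence
\[
\rho_\lambda(F_t,x)\lesssim\Lambda^d4^k\rho_{1/b}(\tF_t,u).
\]
Average this over $z\in x+c_1S$, and bound the result by the sum over all phases with $x\in z+A\B$. Then maximize over $t$ and integrate over $x$. The averaging factor $1/\vol(c_1S)$ cancels the Jacobian of $x\mapsto u$, and we obtain
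\begin{equation}\label{eq:local}
\int_\B\max_{t\text{ active}}\rho_\lambda(F_t,x)\,dx\lesssim\int_{2\B}\ \sum_{\text{phases at }z}\Lambda^d4^k\int_\B\max_{t\in\text{phase}}\rho_{1/b}(\tF_t,u)\,du\,dz.
\end{equation}

Put $\delta=1/(36db)$. Relative to a phase, call $F$ \emph{flat} if there is a unit vector $e\in\widetilde U$ such that $|\ip{g}{e}|\le\delta\sigma$ for every subgradient $g$ of $\tF$ at a point of $2\B$. Otherwise call $F$ \emph{curved}. Call a time $t$ of the phase \emph{curved} if $\E_t[\sigma\ind{F\text{ curved}}]>\delta$, and \emph{flat} otherwise. We bound the contributions of the two kinds of times to \eqref{eq:local} separately.

\emph{Step 2: Flat times.}
If $F$ is flat, let $P$ be the orthogonal projection onto $e^\perp$ and set
\[
F'(u)=\sup\big\{\tF(y)+\ip{g}{Pu-y}:\ y\in2\B,\ g\in\partial\tF(y)\big\}.
\]
The subgradients of $F'$ lie in $(\widetilde U\cap e^\perp)\cap\sigma\B$. On $2\B$ we have $F'(u)=\tF(Pu)$, and so $|F'-\tF|\le2\delta\sigma$ there. If $F$ is curved, set $F'=0$. In both cases, for $u,v\in\B$,
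\[
D_v\tF(u)\le D_vF'(u)+8\delta\sigma+2\sigma\ind{F\text{ curved}}.
\]
At a flat time this gives $D_v\tF_t(u)\le D_v(\E_tF')(u)+1/(2b)$, so $S(\tF_t,u,1/b)\supseteq S(\E_tF',u,1/(2b))$.

Started at $\tau$, the function $F'/(2d)$ with weight $\sigma/(2d)$ defines a belief process of rank $r-1$, and every time of the phase is active for it. The inner integral in \eqref{eq:local}, restricted to flat times, thus has $\cG_\tau$-conditional expectation $\lesssim M_{d,r-1}(1/b)$. By Lemma~\ref{lem:phase}(b) with all active times marked, flat times contribute $\lesssim M_{d,r-1}(1/b)M_{d,r}(\Lambda)$ in expectation.

\emph{Step 3: A pointwise bound at curved times.}
Suppose $F$ is curved. Let $f$ be the restriction of $F/w$ to $U$, let $P_U$ be the orthogonal projection onto $U$, and put $\kappa=\sigma\Lambda/w\le2d$.

The set $\partial_\sigma\tF(0)$ contains $0$. It also contains every subgradient $g$ at a point $y\in2\B$, because $\tF(u)\ge\tF(y)+\ip{g}{u-y}\ge\ip{g}{u}-\sigma$. Since $F$ is curved, we can choose $r$ such subgradients one after another, each at distance more than $\delta\sigma$ from the span of the previous ones. Hence $\vol_r\partial_\sigma\tF(0)\ge(\delta\sigma)^r/r!$.

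The map $q\mapsto\Lambda^{-1}A^\top(wq-g_0)$ sends $\partial_\kappa f(P_Uz)$ onto $\partial_\sigma\tF(0)$. It multiplies volumes by $(w/\Lambda)^rJ$, where $J\approx\vol_r(P_UA\B)$. Therefore
\[
\nu_\kappa(f,P_Uz)\gtrsim(\delta\kappa)^r/J.
\]
Define $\varphi(f,y)=\sum_{\kappa'}\nu_{\kappa'}(f,y)^2/(\kappa')^r$, summing over the powers of two $\kappa'\in[\delta\Lambda/2,4d]$. This function does not depend on the phase. Since $\delta\Lambda\approx\lambda$, we have $\varphi\lesssim\lambda^{-r}$, and Lemma~\ref{lem:static} gives $\int_U\varphi\lesssim\log(2/\lambda)$. If $F$ is curved and $\kappa\ge\delta\Lambda/2$, the term with $\kappa\le\kappa'<2\kappa$ shows that
\begin{equation}\label{eq:own}
\varphi(f,P_Uz)\gtrsim\delta^{2r}(\delta\Lambda)^{r-1}\kappa/J^2.
\end{equation}

Let $\rho^U_t(z)=\Lambda^{d-r}/\vol_{d-r}(S_t(z)\cap U^\perp)^2$, with the value $1$ when $r=d$. This is the density of the restriction of $F_t$ to the slice $z+U^\perp$. Every symmetric convex body $S$ satisfies
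\[
\vol S\ge\tbinom dr^{-1}\vol_r(P_US)\,\vol_{d-r}(S\cap U^\perp)
\]
\citep{RoSh58}. Together with Lemma~\ref{lem:phase}(a), this gives
\begin{equation}\label{eq:slice}
\rho_\Lambda(F_t,z)\lesssim\Lambda^rJ^{-2}\rho_t^U(z).
\end{equation}

Now let $t$ be a curved time. Since $w\kappa=\sigma\Lambda$ and $\E_tw\le1$,
\[
\E_t\big[w\kappa\,\ind{F\text{ curved},\ \kappa\ge\delta\Lambda/2}\big]\ge\delta\Lambda/2.
\]
Multiply this by $\rho_\Lambda(F_t,z)$, and apply \eqref{eq:slice} and then \eqref{eq:own} inside the expectation. The powers of $\Lambda$ cancel, leaving
\begin{equation}\label{eq:curved}
\rho_\Lambda(F_t,z)\lesssim\delta^{-3r}\sum_{U_0\in\cU}\psi_t(U_0,P_{U_0}z)\,\rho^{U_0}_t(z),
\qquad \psi_t(U_0,y)=\E_t\big[w\,\ind{U=U_0}\,\varphi(f,y)\big].
\end{equation}
The integrand in $\psi_t$ is taken to be $0$ when $w=0$.

\emph{Step 4: Integrating over slices.}
Fix $U_0\in\cU$ and $y\in U_0\cap2\B$. The process $\psi_t=\psi_t(U_0,y)$ is a nonnegative martingale with some mean $\bar\psi(U_0,y)$, and $\psi_t\le C\lambda^{-r}$ at active times. Let $\beta$ range over the $O(\log(2/\lambda))$ numbers $2^j/|\cU|\le C\lambda^{-r}$ with $j\ge0$. Let $\tau_\beta$ be the first time at which $\psi_t\ge\beta$. At active times,
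\[
\psi_t\le1/|\cU|+2\sum_\beta\beta\,\ind{t\ge\tau_\beta},
\]
and Doob's inequality gives $\beta\Pr[\tau_\beta<\infty]\le\bar\psi(U_0,y)$. The restriction of $F$ to $y+U_0^\perp$ is a belief process in dimension $d-r$. Starting it at each $\tau_\beta$, we get
\[
\E\int_{U_0^\perp\cap2\B}\max_{t\text{ active}}\psi_t\,\rho_t^{U_0}(y+x')\,dx'\lesssim M_{d-r,d-r}(\Lambda)\Big(\frac1{|\cU|}+\log(2/\lambda)\,\bar\psi(U_0,y)\Big).
\]
Integrate over $y$ and sum over $U_0$. Since $\sum_{U_0}\int\bar\psi(U_0,y)\,dy\lesssim\log(2/\lambda)\,\E w$, inequality \eqref{eq:curved} yields
\[
\E\int_{2\B}\max_{t\text{ curved at }z}\rho_\Lambda(F_t,z)\,dz\lesssim b^{3d}\log^2(2/\lambda)\,M_{d-r,d-r}(\Lambda).
\]
Finally, $\tF_t$ is $d$-Lipschitz on $2\B$ throughout a phase, so $\rho_{1/b}(\tF_t,u)\lesssim b^d$ by Lemma~\ref{lem:basic}(a). Lemma~\ref{lem:phase}(b), with the curved times marked, now bounds their contribution to \eqref{eq:local} by the second term of the proposition.
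\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We induct on $d$ and, for fixed $d$, on $r$. If $r=0$, every region equals $\B$ and $M_{d,0}(\lambda)\lesssim1$. Let $r\ge1$. Fix an integer $n$ and a number $\eta'>0$, and put $b=\lambda^{-1/n}$. Apply Proposition~\ref{prop:rec} at the heights $\lambda,b\lambda,\dots,b^{n-1}\lambda$. We have $M_{d,r}(1)\lesssim1$ by Lemma~\ref{lem:basic}(a), so the induction hypothesis with exponent $\eta'$ gives
\[
M_{d,r}(\lambda)\le(C_{\eta'}b^{\eta'})^n\Big(1+n\,b^{4d}\log^2(2/\lambda)\,\lambda^{-\eta'}\Big)\le C_{n,\eta'}\,\lambda^{-2\eta'-4d/n}\log^2(2/\lambda).
\]
Choose $\eta'$ small and $n$ large in terms of $\eta$.
\end{proof}

\section{The Forecaster's Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:upper}
Let $K\ge2$, $T\ge2$ and $\eta>0$. For every benchmark class $\cH$ there is a randomized forecaster such that, against every adversary,
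\[
\E\Big[\sup_u\Reg(u,\cH)\Big]\lesssim T^{\frac K{K+2}+\eta}\big(\log(2|\cH|)\big)^{\frac2{K+2}}+\sqrt{|\Gamma|\,T\log T}.
\]
The supremum is over all agents, with any number of actions.
\end{theorem}

\paragraph{Proof Overview.}
By the minimax theorem, we may assume that the forecaster knows the conditional mean of each outcome. It rounds that mean to one of a small set of forecasts. The set consists of a fixed net, which meets every large region, and a random sample of earlier means, which meets the small regions that are visited often. Corollary~\ref{cor:pack} bounds the rounding error for all agents at once. We then bound the regret caused by sampling noise.

\paragraph{Parameters.}
Let $L=C_0\log(2T|\cH|)$ for a large constant $C_0$. We may assume $4\le L\le T$, since otherwise the theorem is trivial. Put
\[
\eps=(L/T)^{2/(d+3)},\qquad V=\eps^{(d+1)/2},\qquad \pi=\eps^2/L.
\]
Then $\eps\ge1/T$ and
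\begin{equation}\label{eq:params}
\eps T=L/V=V\eps^{1-d}/\pi=T\sqrt{\pi L}=T^{\frac K{K+2}}L^{\frac2{K+2}}.
\end{equation}
As $\eta$ is arbitrary, we absorb powers of $\log T$ into $T^\eta$.

Fix a $(1/T)$-net $\cN$ of $\Delta$ of size $T^{O(1)}$. Also fix a finite set $P_0\subset\Delta$ with two properties:
\begin{itemize}
\item[\textbf{(P1)}] $P_0$ meets every convex subset of $\Delta$ of volume at least $V$.
\item[\textbf{(P2)}] Every convex set $Z$ contains $\lesssim(1+\vol(Z)/V)\log T$ points of $P_0$.
\end{itemize}
Such a set exists. Ellipsoids have bounded VC dimension, so with positive probability a uniform sample of $CV^{-1}\log T$ points estimates the probability $\theta$ of every ellipsoid to within $\frac12\max\{\theta,cV\}$ \citep{HPS11}. John's theorem transfers both properties from ellipsoids to convex sets.

\subsection{Rounding Known Means}

The rounding procedure receives inputs $m_1,\dots,m_T\in\cN$. In round $t$ it does the following.
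\begin{enumerate}
\item Form the set $P_t=P_0\cup\{m_s:\ s<t,\ \xi_s=1\}$.
\item Draw $p_t$ from a distribution $Q_t$ on $P_t$ that depends only on $m_{\le t}$ and $\xi_{<t}$.
\item Flip an independent coin $\xi_t\sim\mathrm{Bernoulli}(\pi)$.
\end{enumerate}
We measure the cost of rounding $m$ to $p$ by $\err_F(m,p)=D_{2(m-p)}F(p)$. For $1$-Lipschitz $F$, this quantity is $O(1)$-Lipschitz in $(m,p)$, and it is at most $6$ on $\Delta^2$. By \eqref{eq:tangent},
\begin{equation}\label{eq:serve}
p\in m+S(F,m,\lambda)/3\quad\Longrightarrow\quad\err_F(m,p)\le2\lambda.
\end{equation}

\begin{lemma}[Rounding error]\label{lem:round}
There is a choice of $(Q_t)$ such that, for adaptively chosen inputs,
\[
\E\sup_F\sum_t\err_F(m_t,p_t)\lesssim\eps T^{1+\eta},
\]
where $F$ ranges over the $1$-Lipschitz convex functions on $\R^d$.
\end{lemma}
\begin{proof}
By \citet{Bro76}, there is a family $\cF$ of such functions, with $\log|\cF|\lesssim\eps^{-d/2}$, that approximates each of them to within $\eps$ on $5\B$ up to an additive constant. Restricting to $\cF$ costs $O(\eps T)$.

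Consider the following game. An opponent chooses each $m_t$ as a function of $\xi_{<t}$, and chooses $F\in\cF$ as a function of all the coins. The payoff is $\E_\xi\sum_t\E_{p\sim Q_t}\err_F(m_t,p)$. It is linear in $(Q_t)$, and the opponent has finitely many pure strategies. By the minimax theorem, it suffices to respond to a known mixed strategy.

Let $\cG_t$ be generated by $m_{\le t}$ and $\xi_{<t}$, and put $G=(F+\dist(\cdot,\Delta))/2$. Then $(G,1,\R^d)$ is a belief process in which all times are active. We play the point $p\in P_t$ that minimizes $\err_{G_t}(m_t,p)$. Its conditional expected cost is $\err_{F_t}(m_t,p)\le2\err_{G_t}(m_t,p)$.

For $\lambda=2^j\eps\le1$ with $j\ge0$, let $S=S(G_t,m_t,\lambda)$. Call round $t$ \emph{$\lambda$-bad} if $\vol S\le C_1V$ and $m_t+S/3$ contains no earlier sampled input. We claim that a round that is not $\lambda$-bad costs $O(\lambda)$, provided $C_1$ is large enough.

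If $m_t+S/3$ contains a sampled input, the claim follows from \eqref{eq:serve}. Suppose instead that $\vol S>C_1V$. The distance term in $G$ ensures that $m_t+S$ lies within $2\lambda$ of $\Delta$. Shrinking about the centroid of $\Delta$ by a factor $1+C\lambda$ therefore maps $m_t+S/3$ into $\Delta$, and moves each point by $O(\lambda)$. The image has volume at least $V$, so by \textbf{(P1)} it contains a point of $P_0$. The claim again follows from \eqref{eq:serve}.

Let $N_\lambda$ be the number of $\lambda$-bad rounds. The $\lambda$-bad rounds with $\xi_t=1$ satisfy the hypothesis of Corollary~\ref{cor:pack}, and $\xi_t$ is independent of $\cG_t$. Hence $\pi\,\E N_\lambda\lesssim V\lambda^{-d-\eta}$. Using in each round the smallest $\lambda$ for which it is not bad, or the trivial bound $6$ if there is none, the value of the game is
\[
\lesssim\eps T+\sum_\lambda\lambda\,\E N_\lambda\lesssim\eps T+\frac{V\eps^{1-d-\eta}\log T}{\pi}\lesssim\eps T^{1+2\eta}
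\]
by \eqref{eq:params}.

Fix an optimal $(Q_t)$. Once we condition on all randomness other than the coins, any adaptive input sequence becomes a pure strategy of the opponent. So the same bound holds for $\E\max_{F\in\cF}\sum_t\E_{p\sim Q_t}\err_F(m_t,p)$. Finally, $e^s\le1+2s$ on $[0,1]$ shows that for each $F$ the process
\[
\exp\Big(\tfrac16\sum_{s\le t}\big(\err_F(m_s,p_s)-2\,\E_{p\sim Q_s}\err_F(m_s,p)\big)\Big)
\]
is a supermartingale. Passing to the realized $p_t$ therefore costs a factor $2$ and an additive $6\log|\cF|\lesssim\eps T$.
\end{proof}

\subsection{Controlling the Noise}

The average outcome at a forecast used $n$ times is uncertain at scale $\sqrt{L/n}$. This matters to an agent only where its value function is curved at that scale. Write $\Psi_F(p,r)=\max_{|v|\le r}D_vF(p)$. The next lemma is proved in Appendix~\ref{app:alg}.

\begin{lemma}[Noise on the fixed net]\label{lem:noise}
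Let $F$ be convex and $1$-Lipschitz, and let $(n_p)_{p\in P_0}$ be nonnegative integers with sum at most $T$. For any constant $C$,
\[
\sum_{p:\,n_p>0}n_p\,\Psi_F\big(p,C\sqrt{L/n_p}\big)\lesssim\eps T^{1+\eta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Identify each context with its vector of values under $\cH$, and restrict the forecasts to $P_0\cup\cN$. The game with payoff $\sup_u\Reg(u,\cH)$ is then finite, so we may assume that the adversary's mixed strategy is known. Let $\mu_t$ be the conditional mean of $y_t$ given the earlier rounds and $x_t$. Feed the nearest point $m_t\in\cN$ to the procedure of Lemma~\ref{lem:round}, and forecast its output $p_t$. Then $\zeta_t=y_t-\mu_t$ has mean zero given the past and $p_t$.

Divide all utilities by $\sqrt d$, so that each $u(a,\cdot)$ has gradient $g_a\in\B$. The value function $F=\sup_au(a,\cdot)$ is then convex and $1$-Lipschitz.

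\emph{Step 1: Uniform concentration.}
Let $\Omega=T^{-1}\mathbb Z^d\cap\B$, and fix $\mathbf g=(\hat g_\gamma)_{\gamma\in\Gamma}\in\Omega^\Gamma$. A \emph{test} at $p$ consists of $h\in\cH$, vectors $\hat g,\hat g'\in\Omega$, and a power of two $\theta\in[T^{-1},T^2]$. In a round with $p_t=p$, set
\[
\beta_t=\begin{cases}\hat g_{h(x_t)}-\hat g'&\text{if }h(x_t)\in\Gamma,\\ \hat g-\hat g'&\text{if }h(x_t)=\ast,\\ 0&\text{if }h(x_t)=\circ.\end{cases}
\]
Let $N=\sum\ip{\beta_t}{\zeta_t}$ and $W=\sum|\beta_t|^2$, summing over those rounds. By Hoeffding's lemma, $\exp(\theta N-\theta^2W)$ is the final value of a supermartingale that starts at $1$.

For $C_0$ large, the total number of tests over all $p$ is at most $e^L$. Consider the product
\[
\prod_p\Big(1+e^{-L}\sum_{\text{tests at }p}e^{\theta N-\theta^2W}\Big).
\]
It starts at a value of at most $e$. It is also a supermartingale, because round $t$ changes only the factor indexed by $p_t$. Let $X_p(\mathbf g)$ be the positive part of $\max_{\text{tests at }p}(\theta N-\theta^2W)-L$. Then $\E\exp\sum_pX_p(\mathbf g)\le e$, and so $X=\max_{\mathbf g}\sum_pX_p(\mathbf g)$ satisfies $\E X\lesssim1+|\Gamma|\log T$.

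For all $\mathbf g,p,h,\hat g,\hat g'$ we have
\begin{equation}\label{eq:conc}
N\le C\sqrt{WL}+C\sqrt{W\,X_p(\mathbf g)}.
\end{equation}
Indeed, if $W=0$ or $L+X_p>T$, this follows from Cauchy--Schwarz. Otherwise $T^{-2}\le W\le4T$, and we may take $\theta\approx\sqrt{(L+X_p)/W}$.

\emph{Step 2: Offsetting the noise.}
Fix an agent and a comparator for each $p$. Round all gradients toward zero to points of $\Omega$. This gives one $\mathbf g$ and, at each $p$, vectors $\beta_t=g_{a_t}-g_{\BR(p)}+O(1/T)$ of the form above. Up to an error of $O(1/T)$ per round, the regret at $p$ is
\[
\sum_{t:\,p_t=p}\big(u(a_t,\mu_t)-u(\BR(p),\mu_t)\big)+N.
\]
Split the rounds at $p$ with $\beta_t\ne0$ into $O(\log T)$ groups $j$ according to the dyadic size of $|\beta_t|$, and let $n_{p,j}$ be the size of group $j$. Put $r_t=2C\sqrt{L/n_{p,j}}$ on group $j$, and $r_t=0$ when $\beta_t=0$. Subadditivity of the square root gives $C\sqrt{WL}\le\sum_{t:\,p_t=p}r_t|\beta_t|$.

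Let $R=F-u(\BR(p),\cdot)$. This function is convex and nonnegative, and it vanishes at $p$, so $R(p+v)\le D_vF(p)$. Take $v=r_t\beta_t/|\beta_t|$, or $v=0$ when $\beta_t=0$. Up to an error of $O(r_t/T)$,
\begin{align*}
u(a_t,\mu_t)-u(\BR(p),\mu_t)+r_t|\beta_t|
&=u(a_t,\mu_t+v)-u(\BR(p),\mu_t+v)\ \le\ R(\mu_t+v)\\
&\le\tfrac12R\big(p+2(\mu_t-p)\big)+\tfrac12R(p+2v)\\
&\le\err_F(\mu_t,p)+\Psi_F(p,2r_t).
\end{align*}
Summing over all rounds and using \eqref{eq:conc}, we obtain
\[
\Reg(u,\cH)\lesssim\sum_t\err_F(m_t,p_t)+\sum_{p,j}n_{p,j}\Psi_F\big(p,4C\sqrt{L/n_{p,j}}\big)+\sqrt{TX}+\sqrt L.
\]

\emph{Step 3: Summing up.}
Lemma~\ref{lem:round} bounds the first sum uniformly over agents. In the second sum, Lemma~\ref{lem:noise}, applied for each $j$, bounds the terms with $p\in P_0$. There are at most $\sum_t\xi_t$ other forecast values. Since $\Psi_F(p,r)\le2r$, Cauchy--Schwarz bounds their terms by $O\big(\sqrt{LT\log T\sum_t\xi_t}\big)$. By \eqref{eq:params}, this has expectation $O(\eps T\sqrt{\log T})$. Finally $\E\sqrt{TX}+\sqrt L\lesssim\eps T+\sqrt{|\Gamma|T\log T}$.
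\end{proof}

\section{A Matching Lower Bound}

The hard agent combines a quadratic score on $d-1$ coordinates with a bet on a fair coin. The score forces the agent to use many actions, and each of those actions then loses to the noise in the coin.

\begin{theorem}\label{thm:lower}
Let $K\ge2$, $T\ge2$, and let $1\le L\le T$ be an integer. There are an agent $u$, an oblivious randomized adversary, and a $\Gamma$-valued class $\cH$ with $\log|\cH|\lesssim L+\log T$ and $|\Gamma|\lesssim(T/L)^{(K-2)/(K+2)}$, such that every forecaster has
\[
\E\Reg(u,\cH)\gtrsim T^{\frac K{K+2}}L^{\frac2{K+2}}/\log T.
\]
For $L=1$, the same bound holds for the interval class.
\end{theorem}
\begin{proof}
Let $n=d-1$, and let $\ell\ge0$ be the largest integer with $2^{\ell(d+3)}\le T/L$. Divide $[0,1/(2d)]^n$ into $N=2^{\ell n}$ cells of side $\delta=2^{-\ell}/(2d)$, and identify each cell with its center. Order the cells so that every dyadic cube is a contiguous run. Give each cell, in this order, a block of $L$ sub-blocks, each of $m=\lfloor T/(NL)\rfloor$ rounds. Leftover rounds play no role. Note that $NLm\ge T/2$ and
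\[
\delta^2T\approx NL\sqrt m\approx T^{\frac K{K+2}}L^{\frac2{K+2}}.
\]

The context is $x_t=t$. In the block of cell $z$, the outcomes are independent. They equal $e_i$ with probability $z_i$ for $i\le n$, and equal each of $e_d$ and $0$ with probability $(1-\sum_iz_i)/2\ge1/4$. Thus $\chi(y)=\ind{y=e_d}-\ind{y=0}$ has mean zero.

An action is a pair $(g,s)$ of a cell and a sign, and $\Gamma=\cA$. Up to an affine rescaling into $[0,1]$, the utility is
\[
u((g,s),y)=2\ip{g}{(y_1,\dots,y_n)}-|g|^2+s\chi(y).
\]
In the block of $z$, its expectation is $|z|^2-|g-z|^2$.

Let $I$ be either the set of rounds of a dyadic cube or a union of sub-blocks of one block. For each such $I$ and each pair of actions $a,a'$, the class $\cH$ contains the hypothesis that plays $a'$ on $I$ and $a$ elsewhere. It has the stated size. For each action $a$, we will choose one deviation $(I,a')$ and use it at all forecasts $p$ with $\BR(p)=a$. When $L=1$, every nonempty $I$ is an interval, so the interval class can also implement these deviations.

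Call a round in the block of $z$ \emph{far} if the agent plays $(g,s)$ with $\|g-z\|_\infty>4\sqrt n\,\delta$, and \emph{near} otherwise. Let $\Phi$ be the expected number of far rounds. When $n=0$, all rounds are near.

\emph{Far rounds.}
Suppose $r=\|g-z\|_\infty>4\sqrt n\,\delta$. Take the largest dyadic cube $Q\ni z$ with side at most $r/(4\sqrt n)$, and fix a cell $g_Q\in Q$. In every round of $Q$, replacing $g$ by $g_Q$ gains at least $(3r/4)^2-(r/4)^2\gtrsim\delta^2$ in expectation. For a fixed $g$, only $O(\log T)$ cubes arise in this way, namely $O(1)$ at each scale. They cover all far rounds in which $g$ is played. Choosing for each action the cube with the largest expected gain shows that
\[
\E\Reg\gtrsim\delta^2\Phi/\log T.
\]

\emph{Near rounds.}
For an action $a=(g,s)$ and a sub-block $J$, let $B_{a,J}$ be the sum of $\chi(y_t)$ over the rounds of $J$ in which $a$ is played. This is a martingale sum with mean zero. Fix a block near $g$, and flip the sign $s$ on exactly those of its sub-blocks where doing so is profitable. The gain is $\sum_J(|B_{a,J}|-sB_{a,J})$, which has expectation $\sum_J\E|B_{a,J}|$. Each action is near $O(1)$ blocks, so
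\[
\E\Reg\gtrsim\sum_J\E\Big|\sum_{t\in J\text{ near}}\chi(y_t)\Big|.
\]
The second and fourth moments give $\E|\sum_{t\in J}\chi(y_t)|\ge c\sqrt m$. Let $\Phi_J$ be the expected number of far rounds in $J$. The sum over those rounds is a martingale sum with second moment at most $\Phi_J$. By the triangle inequality and Cauchy--Schwarz,
\[
\E\Reg\gtrsim\sum_J\big(c\sqrt m-\sqrt{\Phi_J}\big)\ge cNL\sqrt m-\sqrt{NL\Phi}.
\]
If $\Phi\le c^2NLm/4$, this is $\gtrsim NL\sqrt m$. Otherwise $\Phi\gtrsim T$, and the far rounds give $\E\Reg\gtrsim\delta^2T/\log T$.
\end{proof}

\section{Discussion and Future Directions}

We determined the minimax exponent of swap-agnostic learning for every fixed number of outcomes, and showed that it is the same for one agent as for all agents. Several questions remain open.

\paragraph{The subpolynomial factor.}
Our bounds differ by a factor $T^{o(1)}$, and we have not tracked the dependence of the constants on $K$. A polylogarithmic bound in Theorem~\ref{thm:max} would reduce the gap to logarithms.

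\paragraph{Computation.}
The forecaster comes from two applications of the minimax theorem. We do not know a polynomial-time algorithm that achieves this exponent for all agents.

\paragraph{Calibration decision loss.}
Theorem~\ref{thm:upper} gives calibration decision loss $T^{K/(K+2)+o(1)}$ for every $K$. Our lower bound uses hypotheses or intervals, so it does not show that this rate is optimal for that weaker benchmark. There, a forecaster may be able to cancel early errors with later ones.

\appendix

\section{Supplementary Material for Section~\ref{sec:max}}\label{app:max}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Since $f$ is $1$-Lipschitz, $\partial_\kappa f(y)\subseteq\B$. Let $Z_q=\{y:\ q\in\partial_\kappa f(y)\}$. This is the set of points at which $f-\ip{q}{\cdot}$ is within $\kappa$ of its infimum.

Fix $y$ with $\nu_\kappa(f,y)>0$. Let $q_y+E_y$ be the John ellipsoid of $\partial_\kappa f(y)$, where $E_y$ is centered at the origin. Then $\vol E_y\gtrsim\nu_\kappa(f,y)$. Take any $q\in q_y+E_y/2$. We have $y\in Z_q$ and $q+E_y/2\subseteq\partial_\kappa f(y)$, so for all $v$,
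\[
f(y+v)-f(y)-\ip{q}{v}\ge\tfrac12\max_{e\in E_y}\ip{e}{v}-\kappa.
\]
If $y+v\in Z_q$, the left side is at most $\kappa$. Hence $Z_q\subseteq y+4\kappa E_y^\circ$, where $E_y^\circ$ is the polar ellipsoid. Thus $\vol Z_q$ is finite and $\nu_\kappa(f,y)\lesssim\kappa^r/\vol Z_q$. By Fubini's theorem,
\[
\int\nu_\kappa(f,y)^2\,dy\lesssim\int\!\!\int_{q_y+E_y/2}\nu_\kappa(f,y)\,dq\,dy\lesssim\int_{\{q\in\B:\ 0<\vol Z_q<\infty\}}\int_{Z_q}\frac{\kappa^r}{\vol Z_q}\,dy\,dq\lesssim\kappa^r.\qedhere
\]
\end{proof}

\section{Supplementary Material for Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We first show that for every $r\ge\eps$,
\begin{equation}\label{eq:net}
\sum_{p\in P_0}\big(\Psi_F(p,r)-\eps\big)_+\lesssim r^2T^\eta/V.
\end{equation}
If $r>1/4$, this follows from $\Psi_F\le2r$ and \textbf{(P2)}. So let $r\le1/4$. Fix $\lambda=2^j\eps\le1$ with $j\ge0$, write $S_z=S(F,z,\lambda)$, and let
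\[
Z=\{z\in2\B:\ \Psi_F(z,4r)>\lambda\}.
\]
By convexity in $v$, we have $\Psi_F(z,4r)\le\sum_iD_{4\sqrt d\,re_i}F(z)$. A $1$-Lipschitz convex function $f$ on $\R$ satisfies $\int D_sf\le2s^2$. Markov's inequality therefore gives $\vol Z\lesssim r^2/\lambda$.

Suppose $\Psi_F(p,r)>\lambda$, so that $r\B\not\subseteq S_p$. By Lemma~\ref{lem:basic}(b), every $z\in p+S_p/16$ lies in $Z$, has $\vol S_z\approx\vol S_p$, and satisfies $p\in z+S_z/4$. Using \textbf{(P2)},
\begin{align*}
\#\{p\in P_0:\ \Psi_F(p,r)>\lambda\}
&\lesssim\int_Z\frac{|P_0\cap(z+S_z/4)|}{\vol S_z}\,dz\\
&\lesssim\log T\int_Z\Big(\frac1V+\frac{\ind{\vol S_z\le V}}{\vol S_z}\Big)dz\\
&\le\log T\Big(\frac{\vol Z}V+\frac V{\lambda^d}\int_{2\B}\rho_\lambda(F,z)\,dz\Big).
\end{align*}
The last integral is $\lesssim\lambda^{-\eta}$, by Theorem~\ref{thm:max} applied to a constant process. Multiply by $\lambda$ and sum over $\lambda$. The left side of \eqref{eq:net} is then $\lesssim(r^2/V+V\eps^{1-d-\eta})\log^2T$. Since $V\eps^{1-d}=\eps^2/V\le r^2/V$, this proves \eqref{eq:net} after adjusting $\eta$.

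Now let $r_p=C\sqrt{L/n_p}$. The points with $r_p<\eps$ contribute at most $2\eps T$ to the sum in the lemma. Divide the other points into $O(\log T)$ groups with $r_p\in(r/2,r]$, where $r$ is a power of two. In such a group $n_p\lesssim L/r^2$, so by \eqref{eq:net} and \eqref{eq:params} its contribution is at most
\[
\eps\sum_pn_p+O\Big(\frac L{r^2}\Big)\sum_{p\in P_0}\big(\Psi_F(p,r)-\eps\big)_+\lesssim\eps T+\frac{LT^\eta}V\lesssim\eps T^{1+\eta}.
\]
Summing over the groups and adjusting $\eta$ completes the proof.
\end{proof}

\end{document}
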